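\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{{G_0}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
{\large\bfseries THE EXACT ORDER OF THE KOLMOGOROV DISTANCE AND LOCAL LIMIT THEOREMS IN SUBGRAPH COUNTING}\\[\baselineskip]
Claude. Autonomous unpublished manuscript
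\end{center}

\begin{abstract}
We determine, up to constant factors, the Kolmogorov distance between the normalized number of copies of a fixed graph in $G(n,p)$ and the normal law, for every graph and all $n$ and $p$. The known upper bound is optimal except near $p=1-1/(3e-1)$, where $e$ is the number of edges. At this point the distance drops from order $n^{-1}$ to order $n^{-2}$, unless the graph is a matching. For connected graphs and a wide range of $p$ we also obtain the sharp constant and local Edgeworth expansions of every order. We deduce the local limit conjecture of Gilmer and Kopparty for all connected $2$-balanced graphs when $p$ is bounded away from one, and we show that the conjecture is false in general.
\end{abstract}

\section{Introduction}

The Stein-Tikhomirov method \cite{Ti80} compares a characteristic function with the Gaussian one by means of an approximate differential equation. R\"ollin \cite{Ro17} applied it to triangle counts in random graphs, and Eichelsbacher and Redno\ss{} \cite{ER} applied it to arbitrary subgraph counts. We carry the method to higher order and combine it with an estimate at high frequencies in order to find the true rate of convergence.

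Fix a graph $\G$ with $v$ vertices and $e\ge1$ edges. Unless stated otherwise, graphs have no isolated vertices and are identified with their edge sets. Let $n\ge v$, $p\in(0,1)$ and $q=1-p$. For a graph $H$ with $v_H$ vertices and $e_H$ edges put $\Psi_H=n^{v_H}p^{e_H}$, and let
\[
\Psi=\min\{\Psi_H : H\subseteq\G,\ e_H>0\},\qquad \eps=(q\Psi)^{-1/2}.
\]
Let $X$ be the number of copies of $\G$ in the Erd\H{o}s-R\'enyi graph $G(n,p)$, with mean $\mu$ and variance $\sigma^2$. We write $\varphi$ for the characteristic function of $W=(X-\mu)/\sigma$ and $\gamma_r$ for its cumulants. With $g$ and $\Phi$ the standard normal density and distribution function, put
\[
d_K=\sup_{x\in\R}|\PP(W\le x)-\Phi(x)|.
\]
Positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $\G$ and on fixed parameters such as $\delta,k,K$ below. They never depend on $n$ or $p$. By \cite[Lemma~3.5]{JLR},
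\begin{equation}\label{eq:var}
\sigma^2\asymp q\,\Psi_\G^2/\Psi .
\end{equation}
Since $\Psi\le\min\{\Psi_\G,n^2\}$, we have $\sigma\ge c/\eps$ and $\eps\ge1/n$.

Ruci\'nski \cite{Ru88} showed that $W$ is asymptotically normal exactly when $\eps\to0$. Barbour, Karo\'nski and Ruci\'nski \cite{BKR} bounded the Wasserstein distance by $C\eps$. The corresponding bound
\begin{equation}\label{eq:known}
d_K\le C\eps
\end{equation}
is due to R\"ollin \cite{Ro17} for triangles and to Privault and Serafin \cite[Theorem~4.2]{PS} in general. It is also the main theorem of \cite{ER}, where a simpler proof is given. The later non-uniform bound in \cite{BE} has the same rate. R\"ollin noted that \eqref{eq:known} is optimal for triangles when $p\le n^{-1/2}$, because $\eps\asymp1/\sigma$ there. From a comparison with a sum of independent variables he argued that it should be optimal for larger $p$ too. Our main theorem settles the question for every graph.

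\begin{theo}\label{thm:main}
Let $p_*=1-\frac1{3e-1}$. For all $n\ge v$ and all $p\in(0,1)$,
\[
d_K\asymp
\begin{cases}
\displaystyle\min\Big\{1,\ \frac{|p-p_*|+n^{-1}}{\sqrt{(1-p)\Psi}}\Big\}&\text{if $\G$ is not a matching},\\[3ex]
\displaystyle\min\Big\{1,\ \frac{1}{\sqrt{(1-p)\Psi}}\Big\}&\text{if $\G$ is a matching}.
\end{cases}
\]
\end{theo}

For example, for triangles and fixed $p$ the distance has order $n^{-2}$ if $p=7/8$ and order $n^{-1}$ otherwise.

For connected graphs we can identify the constant and pass to stronger metrics. Let $g_k$ be the Edgeworth density of order $k$. Its Fourier transform $\hat g_k(t)=\int \ee^{itx}g_k(x)\dd x$ is the value at $z=1$ of the Taylor polynomial of degree $k$ at $0$ of
\[
z\mapsto\exp\Big(\sum_{r=2}^{k+2}\gamma_r(it)^rz^{r-2}/r!\Big).
\]
Thus $g_0=g$ and $g_1(x)=g(x)\big(1+\gamma_3(x^3-3x)/6\big)$. For $m\in\Z$ put $x_m=(m-\mu)/\sigma$.

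\begin{theo}\label{thm:local}
Let $\G$ be connected, let $\delta>0$, and suppose that
\begin{equation}\label{eq:range}
p\le1-\delta,\qquad \Psi\ge n^\delta,\qquad \Psi\ge n^\delta\min\{np,\ \Psi_\G/\Psi\}.
\end{equation}
Then, for every $k\ge0$,
\begin{gather}
\sup_{m\in\Z}|\sigma\PP(X=m)-g_k(x_m)|\le C\eps^{k+1},\label{eq:llt}\\
\sum_{m\in\Z}|\PP(X=m)-\sigma^{-1}g(x_m)|\le C(|\gamma_3|+\eps^2)\le C\eps,\label{eq:tv}\\
d_K=\frac1{\sqrt{2\pi}}\Big(\frac{|\gamma_3|}6+\frac1{2\sigma}\Big)+O(\eps^2).\label{eq:const}
\end{gather}
\end{theo}

Gilmer and Kopparty \cite{GK} conjectured that for connected $\G$ the local limit theorem $\sup_m|\sigma\PP(X=m)-g(x_m)|\to0$ holds whenever $\eps\to0$; we follow the formulation in \cite{CHZ}. For $p$ bounded away from $0$ and $1$ this was proved for triangles in \cite{GK}, for cliques by Berkowitz \cite{Be18}, and for all connected graphs by Sah and Sawhney \cite{SS}, whose error term is $n^{-1/2+o(1)}$. For $p\to0$, triangles were treated in \cite{RR15,AM}, and cliques recently by Cohen Antonir, Hoshen and Zhukovskii \cite{CHZ}.

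Call $\G$ \emph{$2$-balanced} if $v\ge3$ and $\frac{e_H-1}{v_H-2}\le\frac{e-1}{v-2}$ for all $H\subseteq\G$ with $v_H\ge3$. Cliques, cycles and trees on at least three vertices are examples.

\begin{theo}\label{thm:GK}
\emph{(i)} If $\G$ is connected and $2$-balanced, $p\le1-\delta$ and $\Psi\ge1$, then
\[
\sup_{m\in\Z}|\sigma\PP(X=m)-g(x_m)|\le C\Psi^{-1/2}.
\]
\emph{(ii)} If $\G$ is $K_4$ with a pendant edge and $n^{-2/3}\ll p\ll n^{-3/5}$, then $\eps\to0$ but the local limit theorem fails.
\end{theo}

For the graph in (ii), Theorem~\ref{thm:local} covers $n^{-3/5+\delta}\le p\le1-\delta$. So the last condition in \eqref{eq:range} is sharp for this graph, up to the factor $n^\delta$.

The proofs treat two ranges of frequencies. In Section~\ref{sec:STM} we iterate the Stein-Tikhomirov identity and expand $\varphi(t)$ for $|t|\le\eps^{-1/2}$. This bounds $d_K$ from below in terms of $\gamma_3$ and $\gamma_4$. In Section~\ref{sec:cum} we show that the leading term of $\gamma_3$ vanishes only at $p_*$, and that the leading term of $\gamma_4$ does not vanish there. An improvement of \eqref{eq:known} requires $\varphi(t)$ to be small beyond $|t|=1/\eps$, which is the subject of Section~\ref{sec:high}. The theorems are proved in Sections~\ref{sec:main} and~\ref{sec:local}. We use \eqref{eq:known} as a known result.

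\section{The Stein-Tikhomirov method of higher order}\label{sec:STM}

\subsection{The differential equation}

Expansions of Stein's identity in cumulants go back to Barbour \cite{Ba86}; for locally dependent sums see \cite{RiRo,Fa19}. We need the following version. Put $P_m(t)=\sum_{r=2}^m\gamma_r(it)^r/r!$.

\begin{lem}\label{lem:ode}
For every $m\ge2$ we have $|\gamma_m|\le C_m\eps^{m-2}$ and
\[
|\varphi'(t)-P_m'(t)\varphi(t)|\le C_m|t|^m\eps^{m-1}\qquad\text{for all }t\in\R.
\]
\end{lem}

\begin{proof}
Let $J$ be the set of copies of $\G$ in $K_n$, let $Y_j$ indicate that $j\in J$ is present, and put $X_j=(Y_j-p^e)/\sigma$. Call $\mathbf j=(j_1,\dots,j_r)\in J^r$ a \emph{chain} if each $j_l$ with $l\ge2$ shares an edge with an earlier entry. Give it the weight
$w(\mathbf j)=q\sigma^{-r}p^{|j_1\cup\dots\cup j_r|}$.
For every partition of $\{1,\dots,r\}$ into blocks $B$,
\begin{equation}\label{eq:weight}
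\prod_B\E\prod_{l\in B}|X_{j_l}|\le C_rw(\mathbf j).
\end{equation}
For $p\le1/2$ this follows from $\sigma|X_j|\le Y_j+p^e$. For $p>1/2$ it follows from $\sigma|X_j|\le1$ and $\sigma\E|X_{j_1}|\le2eq$.

We sum the weights as in \cite{BKR,ER}. There are $O(n^{v-v_H})$ copies that meet the union of the earlier entries in a given edge set $H\ne\emptyset$, and each has $e-e_H$ new edges. So every entry after the first contributes a factor $O(\Psi_\G/\Psi)$. By \eqref{eq:var},
\begin{equation}\label{eq:chains}
\sum_{\text{chains of length }r}w(\mathbf j)\le C_r\,q\sigma^{-r}\Psi_\G^r\Psi^{1-r}\le C_r\eps^{r-2}.
\end{equation}

Let $N(\mathbf j)$ be the set of copies sharing an edge with an entry of $\mathbf j$. The sum $W_{\mathbf j}=\sum_{k\notin N(\mathbf j)}X_k$ is independent of $(X_{j_1},\dots,X_{j_r})$. Call $V$ \emph{admissible} for $\mathbf j$ if $V=W_{\mathbf j}+\sum_{k\in N(\mathbf j)}u_kX_k$ with numbers $u_k\in[0,1]$. For such $V$ and any product $U$ of some of the $X_{j_l}$,
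\begin{align*}
\E[U\ee^{itV}]-\E[U]\varphi(t)
&=\E[U(\ee^{itV}-\ee^{itW_{\mathbf j}})]-\E[U]\,\E[\ee^{itW}-\ee^{itW_{\mathbf j}}]\\
&=it\sum_{k\in N(\mathbf j)}\int_0^1\Big(u_k\E[UX_k\ee^{itV_y}]-\E[U]\,\E[X_k\ee^{itV'_y}]\Big)\dd y,
\end{align*}
where $V_y=(1-y)W_{\mathbf j}+yV$ and $V'_y=(1-y)W_{\mathbf j}+yW$. Both are admissible for the chain $(\mathbf j,k)$, so the identity can be iterated. Apply it $m$ times to $\varphi'(t)=i\sum_j\E[X_j\ee^{itW}]$. By \eqref{eq:weight} and \eqref{eq:chains},
\[
\Big|\varphi'(t)-\varphi(t)\sum_{r=1}^m\alpha_rt^{r-1}\Big|\le C_m|t|^m\eps^{m-1},\qquad |\alpha_r|\le C_r\eps^{r-2},
\]
with $\alpha_r$ independent of $t$. Taylor expansion of $\varphi'/\varphi$ at $0$ identifies $\alpha_r=i^r\gamma_r/(r-1)!$.
\end{proof}

\subsection{Results}

\begin{cor}\label{cor:low}
For each $k\ge0$ and all sufficiently small $\eps$,
\[
|\varphi(t)-\hat g_k(t)|\le C\eps^{k+1}|t|(1+|t|)^{-3}\qquad\text{for }|t|\le\eps^{-1/2}.
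\]
\end{cor}

\begin{proof}
Take $m=2k+7$ and, by symmetry, $t\ge0$. By Lemma~\ref{lem:ode}, $\operatorname{Re}P_m$ is decreasing on $[0,\eps^{-1/2}]$ when $\eps$ is small. Hence
\[
|\varphi(t)-\ee^{P_m(t)}|=\Big|\int_0^t\ee^{P_m(t)-P_m(u)}\big(\varphi'(u)-P_m'(u)\varphi(u)\big)\dd u\Big|
\le Ct^{m+1}\eps^{m-1}\le Ct\eps^{k+5/2}.
\]
This suffices because $\eps^{3/2}\le8(1+t)^{-3}$. For $z\in[0,1]$, the polynomial $z^{-2}P_m(zt)$ has real part at most $-t^2/4$, and its $l$-th derivative in $z$ is $O(\eps^lt^{l+2})$. Taylor's formula in $z$ therefore gives
\[
|\ee^{P_m(t)}-\hat g_k(t)|\le C\eps^{k+1}t^3(1+t)^{3k}\ee^{-t^2/4}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lower}
For all sufficiently small $\eps$ we have $d_K\ge c(|\gamma_3|+|\gamma_4|)-C\eps^3$.
\end{cor}

\begin{proof}
Put $D(x)=\PP(W\le x)-\Phi(x)$, so that $\varphi(t)-\ee^{-t^2/2}=-it\int\ee^{itx}D(x)\dd x$. Fix a smooth function $h\ge0$, not identically zero, with support in $[1/2,1]$. Then
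\[
\Big|\int(\varphi(t)-\ee^{-t^2/2})\frac{h(t)}t\dd t\Big|=\Big|\int D(x)\hat h(x)\dd x\Big|\le d_K\|\hat h\|_1 .
\]
On the support of $h$, Corollary~\ref{cor:low} with $k=2$ gives
\[
\varphi(t)-\ee^{-t^2/2}=\ee^{-t^2/2}\Big(-\frac{i\gamma_3t^3}6+\frac{\gamma_4t^4}{24}-\frac{\gamma_3^2t^6}{72}\Big)+O(\eps^3).
\]
The imaginary part yields $|\gamma_3|\le C(d_K+\eps^3)$, and the real part yields $|\gamma_4|\le C(d_K+\gamma_3^2+\eps^3)$. Since $\gamma_3^2\le C|\gamma_3|$, the claim follows.
\end{proof}

\section{Orthogonal decomposition and cumulants}\label{sec:cum}

Let $I_s$ be the indicator of the edge $s$, and put $\eta_S=\prod_{s\in S}(I_s-p)$. Expanding each $Y_j$ gives the usual orthogonal decomposition (see \cite{Ja94})
\begin{equation}\label{eq:orth}
X-\mu=\sum_{S\ne\emptyset}a_S\eta_S,\qquad a_S=p^{e-e_S}\,|\{j\in J:j\supseteq S\}|.
\end{equation}
Here $a_S\asymp\Psi_\G/\Psi_S$ if $S$ is isomorphic to a subgraph of $\G$, and $a_S=0$ otherwise. Put $\nu=\binom n2$.

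\begin{lem}\label{lem:cum}
If $p\le1/4$, then $\gamma_3\ge c\eps$. If $p\ge1/4$, then $(\nu pq)^{-1/2}\asymp\eps$ and
\[
\gamma_3=\frac{(3e-1)(p_*-p)}{\sqrt{\nu pq}}+O\Big(\frac\eps n\Big),\qquad
\gamma_4=\frac{Q(p)}{\nu pq}+O\Big(\frac{\eps^2}n\Big),
\]
where $Q(p)=1-6pq+12(e-1)q(q-p)+4(e-1)(4e-5)q^2$. Moreover,
\[
Q(p_*)=-\frac{11e^2-12e+3}{(3e-1)^2}<0 .
\]
\end{lem}

\begin{proof}
Let $p\le1/4$. The first three moments of $I_s-p$ are $0$, $pq$ and $pq(q-p)$. Hence all terms are nonnegative when $\E(X-\mu)^3$ is expanded by \eqref{eq:orth}. Choose $H\subseteq\G$ with $\Psi_H=\Psi$ and keep only the terms $a_S^3\E\eta_S^3$ with $S\cong H$. This gives $\E(X-\mu)^3\ge c\Psi_\G^3/\Psi^2$, that is, $\gamma_3\ge c\eps$.

Let $p\ge1/4$, so that $\Psi\asymp n^2$, and let $r\in\{2,3,4\}$. The cumulant $\sigma^r\gamma_r$ of $X$ is the sum over $J^r$ of the joint cumulants of $(Y_{j_1},\dots,Y_{j_r})$. By the formula of Leonov and Shiryaev \cite{LS}, each of these is a sum over those partitions of the set of factors $\{(l,s):s\in j_l\}$ which connect the indices $1,\dots,r$. A partition contributes the product of the joint cumulants of its blocks. By independence, only blocks belonging to a single edge $s$ matter. Such a block of size $d$ contributes the $d$-th cumulant of $I_s$, which we write as $p^dy_d$:
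\[
y_1=1,\qquad y_2=q/p,\qquad y_3=q(q-p)/p^2,\qquad y_4=q(1-6pq)/p^3 .
\]
So the joint cumulant is $O(q)$, and it vanishes unless the tuple can be reordered into a chain.

A chain spans at most $r(v-2)+2$ vertices. Tuples spanning fewer contribute $O(qn^{r(v-2)+1})$ in total. In the extremal case each new copy shares exactly one edge with the earlier ones, so the incidence graph between indices and edges is a tree. The only connecting partition is then the one that groups all occurrences of each edge. The joint cumulant equals $p^{re}\prod_sy_{d(s)}$, where $d(s)$ is the number of entries containing $s$.

Let $M\asymp n^{v-2}$ be the number of copies in $K_n$ through a given edge. Counting the tree-like patterns gives, up to errors $O(qn^{r(v-2)+1})$,
\begin{align*}
\sigma^2&=\nu(Mp^e)^2\,y_2,\\
\sigma^3\gamma_3&=\nu(Mp^e)^3\big[y_3+3(e-1)y_2^2\big],\\
\sigma^4\gamma_4&=\nu(Mp^e)^4\big[y_4+12(e-1)y_2y_3+12(e-1)^2y_2^3+4(e-1)(e-2)y_2^3\big].
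\end{align*}
For $r=3$ the terms correspond to three copies through one edge and to a path of three copies. For $r=4$ they correspond to four copies through one edge, three copies through one edge with the fourth attached at another edge, a path of four copies, and a star. Normalizing gives the formulas for $\gamma_3$ and $\gamma_4$, since $q-p+3(e-1)q=(3e-1)(p_*-p)$. Substituting $q=1/(3e-1)$ gives $Q(p_*)$.
\end{proof}

\section{High frequencies}\label{sec:high}

A new copy of a subgraph $F$ typically changes $X$ by about $\Psi_\G/\Psi_F$. We use this to attach a band of frequencies to each suitable $F$, and then show that the bands overlap. Throughout the section we may assume that $n$ is large. An event is \emph{overwhelming} if it fails with probability $O(n^{-K})$ for every $K$. We write $x\lessapprox y$ for $x\le(\log n)^Cy$. The notation $\Psi_H=n^{v_H}p^{e_H}$ is also used for graphs with isolated vertices, and $\Psi_\emptyset=1$.

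\subsection{The band of a subgraph}

\begin{defn}
A connected graph $F\subseteq\G$ is \emph{$\delta$-closed} if $\Psi_H\ge n^\delta\Psi_F$ for every $H\subseteq\G$ that properly contains a copy of $F$. It is \emph{of the first kind} if $\Psi_H\ge\Psi_F$ for all $H\subseteq\G$ with $v_H>v_F$, and \emph{of the second kind} otherwise. Put
\[
\Lambda_F=\Psi_F\ \text{ for the first kind},\qquad
\Lambda_F=\max_{f\in F}\ \min_{f\in A\subseteq F}\Psi_A\ \text{ for the second kind}.
\]
\end{defn}

In both cases $\Lambda_F\ge\min_{f\in A\subseteq F}\Psi_A\ge\Psi$ for every edge $f\in F$.

\begin{prop}\label{prop:band}
Let $0<\delta\le1/2$, $p\le1-\delta$ and $\Psi\ge n^\delta$, and let $F$ be $\delta$-closed. There is $c_0=c_0(\G,\delta)>0$ such that, for every $K$, we have $|\E\ee^{i\theta X}|\le C_Kn^{-K}$ whenever
\[
n^\delta\Psi_F\Lambda_F^{-1/2}\le|\theta|\Psi_\G\le c_0\Psi_F .
\]
If $F=\G$, then $c_0$ may be replaced by $\pi$.
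\end{prop}

The last two steps of the proof use decoupling, hypercontractivity and Taylor expansion of a remainder. This scheme is due to Berkowitz \cite{Be18} and was developed in \cite{SS,CHZ}. For general sparse subgraph counts there is an additional obstacle: rare dense subgraphs can dominate the moments of the remainder. We avoid them by choosing the edges to be resampled after a first round of exposure.

We need a standard estimate for extension counts (compare \cite{Sp90,JOR}). In this lemma isolated vertices are allowed. Let $\Gamma=G(n,p')$ with $p\le p'\le2p$. Let $A\subseteq H$ with $v_H\le v$, and let $U_x\subseteq[n]$ be sets of size at least $2v$ for $x\in V(H)\setminus V(A)$. Fix an injection $V(A)\to[n]$. Let $Z$ count its extensions to injections $V(H)\to[n]$ that send each new vertex $x$ into $U_x$ and each edge outside $A$ into $\Gamma$. For $A\subseteq B\subseteq H$ put
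\[
\cE(B)=p^{e_H-e_B}\prod_{x\in V(H)\setminus V(B)}|U_x|,\qquad \cE^*=\max_{A\subsetneq B\subseteq H}\cE(B),
\]
with $\cE^*=0$ if $A=H$.

\begin{lem}\label{lem:ext}
The event $Z\le C\cE(A)+C(\log n)^{2v}\cE^*$ is overwhelming. If $\cE^*\le n^{-c}\cE(A)$, then the event $Z\asymp\cE(A)$ is overwhelming.
\end{lem}

\begin{proof}
Expand $\E Z^k$ as a sum over $k$ extensions. Classify each extension by the graph $B$ consisting of $A$ and of the vertices and edges whose images have been used before. There are at most $(kv)^{v_B-v_A}$ placements of $B$, so
\[
\E Z^k\le\Big(C\sum_B(kv)^{v_B-v_A}\cE(B)\Big)^k
\]
with $C$ independent of $k$. Markov's inequality with $k=\lceil\log^2n\rceil$ gives the upper bound, with failure probability at most $2^{-k}$.

For the lower bound, $\E Z\asymp\cE(A)$. The expected number $\bar\Delta$ of ordered pairs of extensions sharing an edge outside $A$ is at most $C\cE(A)\cE^*$. Now apply Janson's inequality $\PP(Z\le\E Z/2)\le\exp(-(\E Z)^2/(8\bar\Delta))$ \cite[Theorem~2.14]{JLR}.
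\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
Put
\begin{gather*}
\lambda=1-\delta,\qquad a=\Psi_\G/\Psi_F\ge1,\qquad \tau=\max\{1,(\theta a)^{-2}\},\\
\rho=\lfloor n^{1-\delta/(2v)}\rfloor/n,\qquad \Psi'_A=\rho^{v_A}\Psi_A .
\end{gather*}
The hypotheses give $\tau\le n^{-\delta}\Lambda_F\le\rho^v\Lambda_F$. They also give $\Psi'_A\ge n^{\delta/3}$ for every subgraph $A$ of $\G$ with at least one vertex.

\medskip\noindent\textbf{Step 1: the first round.}
Sample $\Gamma=G(n,p/\lambda)$ and keep $s\in\Gamma$ if $\xi_s=1$, where the $\xi_s$ are independent Bernoulli$(\lambda)$ variables. The result is $G(n,p)$. Let $N_S$ be the number of copies of $\G$ in $\Gamma$ that contain $S$. Then
\[
X=\sum_{S\subseteq\Gamma}b_S\prod_{s\in S}(\xi_s-\lambda),\qquad b_S=\lambda^{e-e_S}N_S .
\]

Let $L=\lceil(\log n)^{2v+3}\rceil$. Fix disjoint sets $V_u^l\subseteq[n]$ of size $\rho n$, for $u\in V(F)$ and $1\le l\le L$, and let $U$ be their union. For $f=uw\in F$, an edge between $V_u^l$ and $V_w^l$ has \emph{colour} $f$ and lies in \emph{layer} $l$. A \emph{transversal} is a set of $e_F$ edges of $\Gamma$, one of each colour. It has at least $v_F$ vertices. If it has exactly $v_F$, we call it a \emph{canonical copy}; it is then a copy of $F$, and it lies in one layer because $F$ is connected. All other transversals are called \emph{split}.

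The following properties of $\Gamma$ hold with overwhelming probability.
\begin{itemize}
\item[(P1)] Every copy $S\subseteq\Gamma$ of $F$ has $N_S\asymp a$.
\item[(P2)] If $S\ne\emptyset$ and $N_S>0$, there is a copy $H$ of a subgraph of $\G$ with $S\subseteq H\subseteq\Gamma$ and $N_S\lessapprox\Psi_\G/\Psi_H$.
\item[(P3)] For $H\subseteq\G$, the number of copies of $H$ in $\Gamma$ with at least $z$ vertices in $U$ is $\lessapprox\rho^z\Psi_H$.
\item[(P4)] Each layer has $\asymp\Psi'_F$ canonical copies. If the edges with colours in $A\subseteq F$ are prescribed, at most $C(\log n)^{2v}\max_{A\subseteq B\subseteq F}\Psi'_F/\Psi'_B$ of them remain.
\end{itemize}
Each follows from Lemma~\ref{lem:ext} and a union bound over polynomially many placements. For (P1) and (P2), apply it with $H=\G$ to every isomorphism from a subgraph $A\subseteq\G$ onto $S$, so that $\cE(B)=\Psi_\G/\Psi_B$. In (P1), closedness gives $\cE^*\le n^{-\delta}\cE(A)$. In (P2), take the isomorphism with the most extensions and a graph $B\supseteq A$ minimizing $\Psi_B$; the image of $B$ under any one extension is the required graph. For (P3) and the first part of (P4), take $A=\emptyset$ and use $\cE(B)\le\cE(\emptyset)/\Psi'_B$. The second part of (P4) is the upper bound of the lemma with $H=F$.

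Fix $\Gamma$ with these properties. It suffices to bound $\E[\ee^{i\theta X}\mid\Gamma]$.

\medskip\noindent\textbf{Step 2: sampling rates.}
If $F$ is of the second kind, let $f_0$ attain the maximum in $\Lambda_F$. We claim that there are $\beta_f\in(0,1]$, $f\in F$, such that the numbers $\tau_A=\Psi'_A\prod_{f\in A}\beta_f$, for edge sets $A\subseteq F$, satisfy
\begin{equation}\label{eq:rates}
\tau_F=\tau,\qquad \tau_A\ge1,\qquad\text{and, for the second kind,}\quad \tau_A\ge\tau\ \text{ if }f_0\in A .
\end{equation}

For the second kind put $\ell(A)=\tau$ if $f_0\in A$ and $\ell(A)=1$ otherwise. For the first kind put $\ell\equiv1$. The constraints $\tau_A\ge\ell(A)$ hold for $\beta\equiv1$ and define a compact subset of $(0,1]^F$. Minimize $\prod_f\beta_f$ on this set. Then every $f$ lies in a set $A$ that is \emph{tight}, meaning $\tau_A=\ell(A)$. If $A$ and $B$ are tight, the inequality $v_{A\cup B}+v_{A\cap B}\le v_A+v_B$ gives
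\[
\tau_{A\cup B}\le\frac{\tau_A\tau_B}{\tau_{A\cap B}}\le\frac{\ell(A)\ell(B)}{\ell(A\cap B)}=\ell(A\cup B).
\]
So unions of tight sets are tight, and $F$ is tight. This proves \eqref{eq:rates} for the second kind. For the first kind, increase the $\beta_f$ until $\tau_F=\tau$, which is possible because $\tau\le\Psi'_F$.

\medskip\noindent\textbf{Step 3: choosing the edges to resample.}
Mark each edge of $\Gamma$ of colour $f$ independently with probability $\beta_f$. A transversal is marked if all its edges are, which has probability $\tau/\Psi'_F$. Condition on a transversal $T$ being marked. By (P4), the expected number of marked canonical copies in a given layer that agree with $T$ exactly in the colours $A$ is at most
\begin{equation}\label{eq:cond}
C(\log n)^{2v}\max_{B\supseteq A}\frac{\Psi'_F}{\Psi'_B}\prod_{f\notin A}\beta_f
\le C(\log n)^{2v}\max_{B\supseteq A}\frac\tau{\tau_B}.
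\end{equation}
Let $Z_l$ count the marked canonical copies in layer $l$. Then $\E Z_l\asymp\tau$, and $\E Z_l^2\le C(\log n)^{2v}\tau^2$ by \eqref{eq:rates} and \eqref{eq:cond}. The Paley-Zygmund inequality gives $\PP(Z_l\ge c\tau)\ge c(\log n)^{-2v}$. The $Z_l$ are independent. So with probability $1-o(1)$ at least $\log^2n$ layers have $Z_l\ge c\tau$; call these layers \emph{good}.

A \emph{configuration} is a pair $(T,H)$ with $T\subseteq H\subseteq\Gamma$, where $T$ is a marked transversal and $H$ is a copy of a subgraph of $\G$ that is not a canonical copy. Put $r_H=\Psi_H/\Psi_F$. By (P3), the expected number of configurations with $H$ of a given isomorphism type is
\begin{equation}\label{eq:conf}
\lessapprox\tau r_H\quad\text{for canonical }T,\qquad\qquad \lessapprox\tau\rho\,r_H\quad\text{for split }T .
\end{equation}
If $T$ is canonical, closedness gives $r_H\ge n^\delta\ge1/\rho$. Call a configuration \emph{heavy} if $r_H<1$ and \emph{light} otherwise. In a heavy configuration $T$ is split, so $v_H>v_F$. Hence heavy configurations occur only for the second kind.

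Let $\Sigma_1$ be the sum of $r_H^{-2}$ over all light configurations. Let $\Sigma_2$ be the number of marked canonical copies that share their edge of colour $f_0$ with the transversal of a heavy configuration; for the first kind put $\Sigma_2=0$. By \eqref{eq:conf}, both $\E\Sigma_1$ and the expected number of heavy configurations are $\lessapprox\tau\rho$. By \eqref{eq:rates}, the bound \eqref{eq:cond} is $\lessapprox1$ when $f_0\in A$. Hence $\E\Sigma_2\lessapprox\tau\rho$ too. By Markov's inequality we can fix a marking with at least $\log^2n$ good layers and $\Sigma_1+\Sigma_2\le\tau\rho^{1/2}$.

Unmark the edge of colour $f_0$ in the transversal of every heavy configuration, and unmark all layers that are not good. No heavy configuration remains, and each good layer has lost at most $\tau\rho^{1/2}$ canonical copies.

Finally we trim the good layers. If $Z_l\ge2$, two of the copies use different edges of some colour. Divide the marked edges of this colour in the layer into two parts separating these two edges, and unmark a part that carries at most half of the copies. This decreases $Z_l$ strictly, and by a factor of at most $2$. Unmarking never creates configurations. So for any fixed $c_0\in(0,1)$ we arrive at a marking without heavy configurations such that
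\begin{equation}\label{eq:marking}
\Sigma_1\le\tau\rho^{1/2},\qquad c'\tau\le Z_l\le\max\{1,c_0^2(\theta a)^{-2}\}\quad\text{for all good }l,
\end{equation}
where $c'>0$ depends on $c_0$. The marking does not depend on $\xi$.

\medskip\noindent\textbf{Step 4: decoupling.}
From now on $\Gamma$ and the marking are fixed. Let $B_f$ be the set of marked edges of colour $f$, and let $\xi'$ be an independent copy of $\xi$. For $A\subseteq F$, let $X^A$ be obtained from $X$ by using $\xi'$ on $\bigcup_{f\in A}B_f$. Applying the Cauchy-Schwarz inequality once for each colour gives
\begin{equation}\label{eq:dec}
|\E[\ee^{i\theta X}\mid\Gamma]|^{2^{e_F}}\le\E\ee^{i\theta\Delta},\qquad
\Delta=\sum_{A\subseteq F}(-1)^{|A|}X^A=\sum_Sb_S\chi_S,
\end{equation}
where
\[
\chi_S=\prod_{s\in S\text{ unmarked}}(\xi_s-\lambda)\ \prod_{f\in F}\Big(\prod_{s\in S\cap B_f}(\xi_s-\lambda)-\prod_{s\in S\cap B_f}(\xi'_s-\lambda)\Big).
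\]
The $\chi_S$ are bounded and pairwise orthogonal, and $\chi_S=0$ unless $S$ contains a marked transversal. Write $\Delta=\sum_{l\text{ good}}\Delta_l+R$, where $\Delta_l$ collects the marked canonical copies in layer $l$.

Consider a nonzero term $S$ of $R$. Choose a marked transversal $T\subseteq S$ and a graph $H\supseteq S$ as in (P2). Then $(T,H)$ is a configuration, necessarily light, and $b_S\lessapprox a/r_H$. Each configuration arises from at most $2^e$ sets $S$. Thus $\|\theta R\|_2^2\lessapprox\theta^2a^2\Sigma_1\le\pi^2\rho^{1/2}$.

By hypercontractivity \cite[Theorem~10.21]{OD}, a polynomial $P$ of degree at most $e$ in independent Bernoulli$(\lambda)$ variables satisfies $\|P\|_k\le C_k\|P\|_2$ for every $k\ge2$. Hence
\begin{equation}\label{eq:rem}
\|\theta R\|_k\le C_k\rho^{1/5}.
\end{equation}

The $\Delta_l$ are independent. They are symmetric, as one sees by exchanging $\xi$ and $\xi'$ on one colour. We claim that
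\begin{equation}\label{eq:contr}
0\le\E\ee^{i\theta\Delta_l}\le1-c\qquad\text{for all good }l.
\end{equation}
By (P1), $y:=\theta^2\E\Delta_l^2\asymp\theta^2a^2Z_l$. By hypercontractivity, $1-y/2\le\E\cos(\theta\Delta_l)\le1-y/2+Cy^2$. If $|\theta|a\le c_0$, then \eqref{eq:marking} gives $c'\le\theta^2a^2Z_l\le c_0^2$, and \eqref{eq:contr} follows once $c_0$ is chosen small. In the remaining case $F=\G$ and $c_0<|\theta|\le\pi$. Then $a=1$ and $Z_l=1$, so $\Delta_l=\prod_{s\in S}(\xi_s-\xi'_s)$ for a single copy $S$. Therefore $\E\ee^{i\theta\Delta_l}=1-(2\lambda(1-\lambda))^e(1-\cos\theta)$, and \eqref{eq:contr} holds again.

\medskip\noindent\textbf{Step 5: conclusion.}
For fixed $k\ge2$, Taylor's formula and \eqref{eq:rem} give
\[
|\E\ee^{i\theta\Delta}|\le\sum_{h<k}\Big|\E\Big[(\theta R)^h\prod_{l\text{ good}}\ee^{i\theta\Delta_l}\Big]\Big|+C_k\rho^{k/5}.
\]
Expand $(\theta R)^h$ into products $\chi_{S_1}\cdots\chi_{S_h}$. The absolute values of the coefficients sum to at most $n^{Ck}$. Each product involves at most $ke$ edges, hence at most $ke$ layers. Every other good layer contributes an independent factor \eqref{eq:contr}. So the sum over $h$ is at most $C_kn^{Ck}(1-c)^{\log^2n-ke}$. Since $k$ is arbitrary, \eqref{eq:dec} completes the proof.
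\end{proof}

\subsection{Overlap of the bands}

\begin{cor}\label{cor:high}
Let $\delta>0$. There is $c_1>0$ such that, for every $K$, we have $|\varphi(t)|\le C_Kn^{-K}$ in each of the following cases:
\begin{itemize}
\item[(i)] $\G$ is not a matching, $\delta\le p\le1-\delta$, and $\eps^{-1/2}\le|t|\le c_1n^2$;
\item[(ii)] $\G$ is connected, \eqref{eq:range} holds, and $\eps^{-1/2}\le|t|\le\pi\sigma$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume $\delta\le1/(10e)$. With $\theta=t/\sigma$, \eqref{eq:var} gives $|\theta|\Psi_\G\asymp|t|\sqrt\Psi\ge c\Psi^{3/4}$. By the \emph{band} of $F$ we mean the interval for $|\theta|\Psi_\G$ in Proposition~\ref{prop:band}.

\medskip\noindent\textbf{Case $p\ge n^{-\delta}$.}
Here $n^{v_H-0.1}\le\Psi_H\le n^{v_H}$ for all $H\subseteq\G$. Among the connected subgraphs of $\G$ with $k$ vertices, if there are any, let $F_k$ have the most edges. A subgraph that properly contains a copy of $F_k$ has more than $k$ vertices. So $F_k$ is $\delta$-closed and of the first kind, and its band contains $[n^{k/2+0.1},c_0\Psi_{F_k}]$. Consecutive bands overlap, since $(k+1)/2+0.1<k-0.1$ for $k\ge2$. The band of $F_2$ starts below $c\Psi^{3/4}$. In (i), $F_3$ exists, $\Psi_{F_3}\asymp n^3$ and $\Psi\asymp n^2$, so we reach $|t|=c_1n^2$. In (ii), $F_v=\G$, so we reach $|t|=\pi\sigma$.

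\medskip\noindent\textbf{Case $p<n^{-\delta}$.}
For large $n$ this occurs only in (ii). Put $\omega=\min\{n,\Psi\}$ and $\kappa=\delta/(10e)$. By \eqref{eq:range} and $p<n^{-\delta}$,
\begin{equation}\label{eq:omega}
\min\{np,\Psi_\G/\Psi\}\le n^{-\delta}\omega .
\end{equation}
For connected $B\subseteq\G$, let $\overline B$ minimize $n^{-\kappa e_H}\Psi_H$ over all $H\subseteq\G$ containing a copy of $B$. Then $\overline B$ is $\kappa$-closed. It is connected, because a further component would contribute a factor of at least $n^{-\kappa e}\Psi>1$. Moreover,
\begin{equation}\label{eq:closure}
\Psi_{\overline B}\le n^{\delta/10}\Psi_H\qquad\text{for all $H\subseteq\G$ containing a copy of $B$}.
\end{equation}
We apply Proposition~\ref{prop:band} with $\kappa$ in place of $\delta$. Start with $F=\overline{K_2}$. The lower end of its band is at most $n^{\delta/5}\Psi^{1/2}=o(\Psi^{3/4})$.

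Suppose that the current graph $F$ is not $\G$. Choose an edge $f\in\G\setminus F$ with an endpoint in $F$, put $F'=\overline{F+f}$, and identify $F+f$ with a copy of it in $F'$. Let $r=\Psi_{F'}/\Psi_F$. Apply \eqref{eq:closure} with $H=F+f$ and with $H=\G$, and then \eqref{eq:omega}, to get
\[
r\le n^{\delta/10}\min\{np,\Psi_\G/\Psi\}\le n^{-9\delta/10}\omega .
\]
Let $f\in A\subseteq F'$, and let $A_0$ consist of the common vertices and edges of $A$ and $F$. It has at least one vertex, so $\Psi_{A_0}\ge\omega$. By \eqref{eq:closure} with $H=A\cup F$,
\[
\Psi_A=\frac{\Psi_{A\cup F}\,\Psi_{A_0}}{\Psi_F}\ge n^{-\delta/10}r\omega\ge n^{4\delta/5}r^2 .
\]
Thus $\Lambda_{F'}\ge n^{4\delta/5}r^2$, and the lower end of the band of $F'$ is at most $n^{\kappa-2\delta/5}\Psi_F=o(\Psi_F)$. So no gap is left after the band of $F$. Since $F'$ has more edges than $F$, we reach $\G$ after at most $e$ steps.
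\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\mathcal I=\{p:|p-p_*|\le(1-p_*)/2\}$. This is a compact subinterval of $[1/4,1)$, on which $\eps\asymp1/n$. Let $\eps_0$ be a sufficiently small constant. Recall that $\eps\le\eps_0$ forces $n\ge1/\eps_0$.

\medskip\noindent\textbf{Case $\eps>\eps_0$.}
Both expressions in the theorem are of order $1$, because $n$ is bounded if $p\in\mathcal I$. It suffices to find an atom of $X$ of mass at least $c$. If $p\le1/2$, choose $H$ with $\Psi_H=\Psi$. Decreasing events are positively correlated by Harris' inequality, so
\[
\PP(X=0)\ge(1-p^{e_H})^{n^{v_H}}\ge\ee^{-2\Psi}\ge c .
\]
If $p>1/2$, then $n^2q\le C$, and $G(n,p)$ is complete with probability $p^\nu\ge\ee^{-n^2q}\ge c$.

\medskip\noindent\textbf{Case $\eps\le\eps_0$ and $p\notin\mathcal I$.}
Lemma~\ref{lem:cum} gives $|\gamma_3|\ge c\eps$. Corollary~\ref{cor:lower} and \eqref{eq:known} give $d_K\asymp\eps$, as claimed.

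\medskip\noindent\textbf{Case $\eps\le\eps_0$, $p\in\mathcal I$, and $\G$ is not a matching.}
Let $C_1$ be a large constant. If $|p-p_*|\ge C_1/n$, Lemma~\ref{lem:cum} gives $|\gamma_3|\ge c|p-p_*|/n$. Otherwise it gives $|\gamma_4|\ge c/n^2$, because $Q(p_*)\ne0$. In both cases Corollary~\ref{cor:lower} yields
\[
d_K\ge c\,(|p-p_*|+n^{-1})/n .
\]
For the upper bound we use Esseen's smoothing inequality \cite[Section~XVI.3]{Fe}:
\[
\sup_x\Big|\PP(W\le x)-\int_{-\infty}^xg_1(y)\dd y\Big|\le\frac1\pi\int_{-T}^T\frac{|\varphi(t)-\hat g_1(t)|}{|t|}\dd t+\frac{24\|g_1\|_\infty}{\pi T}.
\]
Take $T=c_1n^2$. The range $|t|\le\eps^{-1/2}$ contributes $O(\eps^2)$ by Corollary~\ref{cor:low}. On the remaining range $\hat g_1$ is $O(n^{-K})$ for every $K$, and so is $\varphi$ by Corollary~\ref{cor:high}(i). With Lemma~\ref{lem:cum} we conclude that
\[
d_K\le C|\gamma_3|+Cn^{-2}\le C\,(|p-p_*|+n^{-1})/n .
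\]

\medskip\noindent\textbf{Case $\eps\le\eps_0$, $p\in\mathcal I$, and $\G$ is a matching.}
By \eqref{eq:known} it remains to prove $d_K\ge c/n$. We show that $X$ is nearly determined by the number of edges, an effect used in \cite{SS} for two disjoint edges.

For $1\le k\le e$, all matchings $S$ with $k$ edges have the same coefficient $a_k=O(n^{v-2k})$ in \eqref{eq:orth}. The variable
\[
W'=\sigma^{-1}\sum_{k=1}^ea_k\sum_{|S|=k}\eta_S
\]
is symmetric in the edge indicators, so it is a function of the number of edges. The difference $W'-W$ involves only sets $S$ that are not matchings. There are $O(n^{2k-1})$ of these with $k\ge2$ edges. Since $\sigma^2\asymp n^{2v-2}$, orthogonality gives $\E(W-W')^2\le Cn^{-3}$.

By Chebyshev's inequality, with probability at least $1/2$ the number of edges is within $n$ of its mean and $|W-W'|\le Cn^{-3/2}$. On this event $W$ lies in one of at most $2n+1$ fixed intervals of length $O(n^{-3/2})$. One of these intervals has probability at least $1/(4n+2)$, while its Gaussian measure is $O(n^{-3/2})$. Hence $d_K\ge c/n$.\qed

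\section{Proof of Theorems~\ref{thm:local} and~\ref{thm:GK}}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $n$ is large, so that $\eps$ is small. Fourier inversion gives
\[
2\pi\,|\sigma\PP(X=m)-g_k(x_m)|\le\int_{|t|\le\pi\sigma}|\varphi(t)-\hat g_k(t)|\dd t+\int_{|t|>\pi\sigma}|\hat g_k(t)|\dd t .
\]
Since $c/\eps\le\sigma\le n^v$ and $\eps\ge1/n$, Corollaries~\ref{cor:low} and~\ref{cor:high}(ii) prove \eqref{eq:llt}.

Sum \eqref{eq:llt} with $k=2$ over $|x_m|\le1/\eps$, and use Chebyshev's inequality for the other $m$. The difference $g_2-g_1$ is $g$ times a polynomial with coefficients $O(\eps^2)$. Hence
\[
\sum_m|\PP(X=m)-\sigma^{-1}g_1(x_m)|\le C\eps^2,
\]
which implies \eqref{eq:tv}. By the midpoint rule, it also implies that $\PP(X\le m)$ equals the integral of $g_1$ up to $x_m+1/(2\sigma)$, with error $O(\eps^2)$. So for $x=x_m+y/\sigma$ with $0\le y<1$,
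\[
\PP(W\le x)-\Phi(x)=g(x)\Big(\frac{\gamma_3}6(1-x^2)+\frac{1/2-y}\sigma\Big)+O(\eps^2).
\]
Both $g(x)$ and $|1-x^2|g(x)$ are at most $g(0)$, which gives the upper bound in \eqref{eq:const}. For the lower bound take $|x_m|\le1/\sigma$, and take $y=0$ or $y\uparrow1$ according to the sign of $\gamma_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GK}]
(i) We may assume that $\delta\le1/(10e)$. Put $d=\frac{e-1}{v-2}\ge1$. Every nonempty $H\subseteq\G$ has $e_H\le1+d(v_H-2)$, so $\Psi_H\ge n^2p\,(np^d)^{v_H-2}$. Hence $\Psi=\min\{n^2p,\Psi_\G\}$. If $\Psi\ge n^\delta$, then \eqref{eq:range} holds, and we apply \eqref{eq:llt} with $k=0$.

Now let $1\le\Psi<n^\delta$. The inequality $e_H/v_H\le d-(2d-1)/v_H$ shows that $e_H/v_H<e/v$ for every nonempty proper subgraph $H$. Since $\Psi_\G\ge1$, such $H$ satisfy
\[
\Psi_H\ge n^{v_H-e_Hv/e}\ge n^{1/e}>\Psi^{10}.
\]
So $\Psi=\Psi_\G\asymp\mu$. Summing covariances gives $|\sigma^2/\mu-1|\le p^e+C\Psi n^{-1/e}\le C\Psi^{-9}$. The Stein-Chen bound for positively related indicators \cite[Section~6.2]{JLR} states that the total variation distance between $X$ and the Poisson law with mean $\mu$ is at most $\sigma^2/\mu-1+2p^e$. This is $O(\Psi^{-9})$, while $\sigma\asymp\Psi^{1/2}$. The claim now follows from the classical local limit theorem for the Poisson law, whose normalized error is $O(\mu^{-1/2})$.

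\medskip
(ii) Here $\Psi=n^4p^6$, $1\ll\Psi\ll np$, $\Psi_\G=np\Psi$ and $\sigma\asymp np\sqrt\Psi$. Let $Y$ be the number of copies of $K_4$, and put $h=4(n-4)p$. We obtain $X-hY$ from $X=\sum_jY_j$ by replacing, in each $Y_j$, the indicator $I_s$ of the pendant edge by $I_s-p$. Hence $X-hY=\sum_Sa'_S\eta_S$ with $0\le a'_S\le a_S$, where only copies $S$ of subgraphs $H$ containing the pendant edge occur. Removing the leaf shows that such $H$ satisfy $\Psi_H\ge np\min\{n,\Psi\}=np\Psi$. Therefore
\[
\E(X-hY)^2\le C\,\frac{\Psi_\G^2}{np\Psi}=Cnp\Psi=o(h^2).
\]
So with probability $1-o(1)$, $X$ lies within $h/4$ of $h\Z$. Since $1\ll h\ll\sigma$, at least $c\sigma$ integers $m$ with $|x_m|\le1$ are further than $h/4$ from $h\Z$. One of them has $\sigma\PP(X=m)=o(1)$, whereas $g(x_m)\ge g(1)$.
\end{proof}

\begin{rem}
The proof of Corollary~\ref{cor:lower} also applies to the Wasserstein distance $\|D\|_1$. So the bound of \cite{BKR} is optimal too, whenever $\eps$ is small and $p$ stays away from $p_*$. Isolated vertices in $\G$ only multiply $X$ by a constant and do not affect Theorem~\ref{thm:main}. The local results are less complete than that theorem: they do not cover $p\to1$, and we do not claim that \eqref{eq:range} is necessary for every connected graph.
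\end{rem}

\end{document}
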